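\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\edge}[1]{\xrightarrow{\text{#1}}}

\title{Short Proofs for Pareto-Optimal and Fair Allocations\\ with Personalized Bi-Valued Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods and additive agents, where agent $i$ values every good at one of two numbers $a_i>b_i>0$. Jin and Tao characterized Pareto-optimality when all ratios $a_i/b_i$ are integers: every Pareto-improvement that moves the fewest goods is an exchange cycle of one of two types. We give a short proof of this theorem. One sum singles out an agent, and one shortest path to that agent reveals the whole improvement.

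We also give a short proof of their second result, that an EFX allocation can be computed in polynomial time for arbitrary ratios. The earlier algorithms repeatedly recompute matchings or prices. Ours computes one matching and reads all bundle sizes off a sorted list.
\end{abstract}

\section{Introduction}
\label{sec:intro}
When indivisible goods are shared among agents, one would like an outcome that wastes no opportunity for trade and leaves little reason for envy. This paper concerns two theorems of \citet{JT25}, one for each goal.

\paragraph{Pareto-optimality.}
An allocation is Pareto-optimal when every reallocation that helps someone also hurts someone. Recognizing such allocations is coNP-complete for additive utilities~\citep{KBKZ09}. It takes polynomial time if all agents use the same two values~\citep{ABLLM19}.

\paragraph{Envy-freeness and its relaxations.}
Envy cannot always be avoided when goods are indivisible. \emph{Envy-freeness up to any good} (EFX) asks only that nobody prefer a proper subset of another agent's bundle to her own~\citep{CKMPSW19}. For two common values, the Match\&Freeze algorithm of \citet{ABFHV21} achieves it.

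\paragraph{Personalized bi-valued utilities.}
Jin and Tao let each agent have her own large value $a_i$ and small value $b_i$. Agents may then disagree about the rate $r_i=a_i/b_i$ at which small goods substitute for a large one. Their main characterization theorem describes the trades that this makes possible when the rates are integers. For arbitrary rates, they compute an EFX allocation and show that testing Pareto-optimality is coNP-complete. We do not revisit the hardness result.

\subsection{Our Results}
\label{sec:results}
Our first result is a new proof of the characterization \citep[Theorem~1]{JT25}. It determines the shape of \emph{every} minimum Pareto-improvement, as the original does (Theorem~\ref{thm:po}). The original proof, which is the only one we know, begins with three structural propositions and treats the two types of cycle separately. For the second type, it sorts the agents into four classes, decomposes the transfers into paths, builds a bipartite multigraph, and averages a surplus function. We replace all of this by two steps that serve both types.
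\begin{enumerate}
\item Lower each agent's large value to the cheapest price at which a large good can reach her. No transfer then increases total value, and this singles out an agent who can afford her price.
\item Let that agent buy one large good along a shortest path. By minimality, nothing else moves.
\end{enumerate}

Our second result is a new proof that EFX allocations exist and can be found in polynomial time (Theorem~\ref{thm:efx}). It uses a different algorithm from \citet[Theorem~3]{JT25}. Theirs computes and adjusts a matching in each round, freezes and releases agents, and has a priority rule for the last round; its analysis is an induction over the rounds. We fix one matching at the outset, compute the bundle sizes, and check EFX directly on the final allocation. All ties may be broken arbitrarily.

Both proofs are self-contained. Apart from graph search and sorting, the running times use only that a maximum-weight bipartite matching can be found in polynomial time~\citep{Kuhn55}.

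\subsection{Related Work}

\paragraph{Existential results.}
\citet{BMP25} obtained the EFX theorem independently of Jin and Tao, also by adapting Match\&Freeze. \citet{DI26} recently proved the stronger result that EFX and Pareto-optimality can be achieved together in polynomial time, by alternating price adjustments with transfers of goods.

The latter paper is the closest to Sect.~\ref{sec:po}. It certifies Pareto-optimality by lowering an agent's large value to a price $p_i$ while she holds fewer than $p_i$ small goods, and it bounds prices by minima along paths. The calculation in our Lemma~\ref{lem:buyer} is a contrapositive form of that certificate (their Lemma~2 and Proposition~3), restricted to the goods that move. They use the certificate as a sufficient condition for the allocation they construct. What we add is that prices read off an arbitrary minimum improvement yield the full characterization.

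\paragraph{Computational results.}
Several ingredients of Sect.~\ref{sec:efx} are borrowed. Our matching is a leximin allocation of large goods with priorities, as used for binary valuations by \citet{HPPS20} and \citet{BEF21}. \citet{KM26} use a single weighted matching between goods and agents' slots to find equal-sized bundles that are envy-free up to one good under personalized bi-valued utilities. Making the winner of a contested good wait is the freezing idea of \citet{ABFHV21}. Favoring larger ratios comes from \citet{JT25} and \citet{BMP25}, and our delays are an unrounded analogue of Jin and Tao's freezing times. What we add is that all delays can be computed in advance from one matching, so the rounds need not be run.

\paragraph{Other related work.}
\citet{EPS22} observed that a Pareto-optimal allocation may be dominated by a fractional one even when the personalized ratios are integers. Thus the characterization is not simply an instance of linear programming duality. Lemma~\ref{lem:delay} can be read as an envy-freeness condition with payments, in the spirit of \citet{HS19}.

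\section{Preliminaries}
There are $n\ge1$ agents and $m\ge1$ goods. Agent $i$ has an additive utility $u_i$ that gives each good the value $a_i$ or $b_i$, where $a_i>b_i>0$. An \emph{allocation} $\mathbf X=(X_1,\dots,X_n)$ partitions the goods into possibly empty bundles. A \emph{partial allocation} may leave some goods out.

An allocation $\mathbf Y$ is a \emph{Pareto-improvement} of $\mathbf X$ if $u_i(Y_i)\ge u_i(X_i)$ for all $i$, with at least one strict inequality. We call $\mathbf X$ \emph{Pareto-dominated} if it has a Pareto-improvement, and \emph{Pareto-optimal} otherwise. It is \emph{EFX} if $u_i(X_i)\ge u_i(X_j\setminus\{g\})$ for all agents $i,j$ and all $g\in X_j$.

Dividing $u_i$ by $b_i$ affects none of these comparisons. We therefore assume that each good is either \emph{large} for $i$, with value $r_i=a_i/b_i>1$, or \emph{small} for $i$, with value $1$. Claims about running time refer to rational inputs.

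\section{On Pareto-Optimal Allocations}
\label{sec:po}
We record a reallocation by the graph that Jin and Tao use.

\begin{definition}[Item-Exchange Graph]
For allocations $\mathbf X$ and $\mathbf Y$, the directed multigraph $H(\mathbf X,\mathbf Y)$ has an edge $i\to j$ for each good in $X_i\cap Y_j$ with $i\ne j$. The edge has type LL, LS, SL or SS. The first letter says whether the good is large or small for $i$, and the second says the same for $j$. Isolated agents are omitted.

A Pareto-improvement $\mathbf Y$ of $\mathbf X$ is \emph{minimum} if no Pareto-improvement of $\mathbf X$ moves fewer goods.
\end{definition}

\subsection{The Characterization for Integer Ratios}

\begin{theorem}[Jin and Tao]
\label{thm:po}
Suppose that every $r_i$ is an integer, and let $\mathbf Y$ be any minimum Pareto-improvement of $\mathbf X$. Then there are distinct agents $i_1,\dots,i_k$, with $k\ge2$, such that $H(\mathbf X,\mathbf Y)$ is one of the following graphs.
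\begin{itemize}
\item \textbf{Type I:}
\[
i_1\edge{SL}i_2\edge{LL}\cdots\edge{LL}i_k\edge{LL/SL/SS}i_1.
\]
\item \textbf{Type II:}
\[
i_1\edge{LL}\cdots\edge{LL}i_k\xrightarrow{r_{i_1}\times\text{SS}}i_1,
\]
where $r_{i_1}<r_{i_k}$ and the last arrow stands for $r_{i_1}$ parallel SS edges.
\end{itemize}
\end{theorem}

For $k=2$, the LL path from $i_2$ to $i_k$ in Type~I is empty. This is the direct swap between two agents, which Jin and Tao describe in their introduction and which the statement must include.

Conversely, both types are Pareto-improvements. Agents $i_2,\dots,i_{k-1}$ trade one large good for another, and $i_1$ receives at least the value she gives. Agent $i_k$ strictly gains unless the closing edge is LL. In that case she is indifferent and $i_1$ strictly gains.

\begin{corollary}[Jin and Tao]
For integer ratios, one can decide in polynomial time whether an allocation $\mathbf X$ is Pareto-optimal and, if it is not, find a Pareto-improvement of it that is Pareto-optimal.
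\end{corollary}

\begin{proof}
Do the following for all agents $i\ne j$ and all $g\in X_i$. By breadth-first search, look for distinct agents $i=i_1,\dots,i_k=j$ such that $g$ is large for $i_2$ and each $i_t$ with $2\le t<k$ holds a good that is large for $i_{t+1}$. If they exist, pass these goods forward. Whichever path is found, $i$ loses $g$, agent $j$ gains a large good, and nobody in between is worse off. As a repayment from $j$ to $i$, try each single good of $X_j$. Also try one arbitrary set of $r_i$ goods of $X_j$ that are small for $j$, if she has that many.

By Theorem~\ref{thm:po}, some trial is a Pareto-improvement if and only if $\mathbf X$ is Pareto-dominated. Each agent's utility takes at most $(m+1)^2$ values, so repeated improvement ends after at most $n(m+1)^2$ steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:po}}
Write $H=H(\mathbf X,\mathbf Y)$. A \emph{chain} is a walk $i_1\to\cdots\to i_k$ in $H$, with $k\ge2$, whose first edge is SL or LL and whose other edges are LL. Its \emph{cost} is the value of its first good to $i_1$. This is $1$ if the first edge is SL, and $r_{i_1}$ if it is LL.

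Let the \emph{price} $p_j$ be the minimum of $r_j$ and the costs of all chains ending at $j$. It is an integer with $1\le p_j\le r_j$. An SL or LL edge is itself a chain, and appending an LL edge to a chain preserves its cost. Hence
\begin{equation}
\label{eq:prices}
p_j=1\ \text{ for every SL edge } i\to j,
\qquad
p_j\le p_i\ \text{ for every LL edge } i\to j.
\end{equation}

\begin{lemma}
\label{lem:buyer}
Some agent $j$ has $p_j<r_j$ and gives away at least $p_j$ goods that are small for her.
\end{lemma}

\begin{proof}
Let $x_i$ and $y_i$ be the net changes, from $\mathbf X$ to $\mathbf Y$, in the numbers of large and small goods held by $i$. Revalue each agent $i$'s large goods at $p_i$, leaving her small goods at $1$. By~\eqref{eq:prices}, no moved good is now worth more to its receiver than to its giver: on an LL edge we have $p_j\le p_i$, and on any other edge the receiver's value is $1$. Therefore
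\[
\sum_i\,(p_ix_i+y_i)\le0.
\]
Let $j$ be an agent whose term is negative. If there is none, all terms are zero, and we let $j$ be an agent who strictly prefers $Y_j$ to $X_j$. Either way,
\[
p_jx_j+y_j\ \le\ 0\ \le\ r_jx_j+y_j,
\]
and at least one inequality is strict. Thus $(r_j-p_j)x_j>0$, so $p_j<r_j$ and $x_j\ge1$. The left inequality now gives $-y_j\ge p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:po}]
Take $j$ from Lemma~\ref{lem:buyer} and put $p=p_j$. As $p<r_j$, some chain of cost $p$ ends at $j$. Let $i_1\to\cdots\to i_k=j$ be a shortest one. The agents $i_2,\dots,i_k$ are distinct, since a repetition could be cut out.

Suppose that $i_1=i_t$ for some $t\ge2$. If the first edge were LL, then $r_{i_t}=p<r_j$ would give $t<k$, and the part from $i_t$ onward would be a shorter chain of cost $p$. So the first edge is SL, and $i_1\to\cdots\to i_t$ is a Type~I cycle. This cycle is a Pareto-improvement by itself, so by minimality it is all of $H$.

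Otherwise the chain is a path. Let $S$ consist of $p$ goods that $j$ gives away and finds small. Starting from $\mathbf X$, carry out the transfers of the chain and hand $S$ to $i_1$. Agent $i_1$ loses value $p$ and receives at least $p$, the intermediate agents are indifferent, and $j$ gains $r_j-p>0$. This Pareto-improvement moves only goods that $\mathbf Y$ moves. By minimality, $\mathbf Y$ moves exactly the goods of the chain and of $S$. In particular, under $\mathbf Y$ agent $i_1$ must recover her loss of $p$ from $S$.
\begin{itemize}
\item If the first edge is SL, then $p=1$ and $i_1$ receives the only good of $S$. So $H$ is of Type~I.
\item If the first edge is LL, then $2\le p=r_{i_1}<r_j$. No good of $S$ is large for $i_1$, since that good alone could replace $S$ above and give a Pareto-improvement moving fewer goods. Hence $i_1$ receives all $p$ goods of $S$ along SS edges, and $H$ is of Type~II.\qedhere
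\end{itemize}
\end{proof}

\section{On EFX Allocations}
\label{sec:efx}
In this section the ratios $r_i>1$ are arbitrary.

\subsection{Technical Overview}
We first reserve large goods for the agents as evenly as possible, favoring larger ratios. We then decide how many goods each agent receives. Every agent gets one turn per unit of time, except that an agent who was favored over someone else pauses once, when her reserved goods run out. The first $m$ turns give the bundle sizes. Each agent keeps as many of her reserved goods as fit, and it does not matter where the other goods go.

\subsection{Match\&Delay Method}
\label{sec:method}

\paragraph{Matching step.}
Give each agent $i$ slots $(i,1),\dots,(i,m)$, each adjacent to the goods that are large for her. Every edge at slot $(i,t)$ has weight
\[
w(i,t)=m+1-t-1/r_i>0.
\]
Compute a maximum-weight matching. Let $A_i$ be the set of goods matched to $i$, and let $\ell_i=|A_i|$. Since the weights decrease in $t$, agent $i$ uses her first $\ell_i$ slots. Thus $\mathbf A$ maximizes $\sum_i\sum_{t=1}^{|A_i|}w(i,t)$ among the partial allocations in which every agent holds only goods large for her.

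\paragraph{Delay step.}
Write $i\leadsto j$ if there is a sequence of agents $i=i_0,\dots,i_s=j$, with $s\ge0$, such that $A_{i_t}$ contains a good large for $i_{t-1}$ for all $1\le t\le s$. The \emph{delay} of agent $j$ is
\[
d_j=\max\{r_i-1:\ i\leadsto j\text{ and }\ell_i<\ell_j\},
\]
where the maximum of the empty set is $0$. For $t=1,2,\dots$, her $t$-th \emph{turn} occurs at time
\[
T_j(t)=
\begin{cases}
t&\text{if }t\le\ell_j,\\
t+d_j&\text{if }t>\ell_j.
\end{cases}
\]
Select the $m$ earliest turns overall, breaking ties arbitrarily. Let $k_j$ of them belong to agent $j$.

\paragraph{Filling step.}
Give each agent $j$ any $\min\{k_j,\ell_j\}$ goods of $A_j$. Distribute all other goods arbitrarily so that $|X_j|=k_j$ for every $j$. This is possible because $\sum_jk_j=m$.

\begin{theorem}
\label{thm:efx}
Every personalized bi-valued instance has an EFX allocation, and Match\&Delay finds one in polynomial time.
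\end{theorem}

For example, take eight goods and three agents with ratios $2.5$, $4$ and $2$. One good $g$ is large for everyone, and the other seven are large only for agent~$3$. The matching reserves $g$ for agent~$2$ and the rest for agent~$3$, so the delays are $(0,1.5,0)$. Agent~$2$ has turns at times $1,3.5,4.5,\dots$, and the others at $1,2,3,\dots$. The bundle sizes are $(3,2,3)$.

\subsection{Properties of the Matching}

\begin{lemma}
\label{lem:matching}
\begin{enumerate}
\item[(a)] Every good that is large for some agent lies in some $A_h$.
\item[(b)] If $i\leadsto j$ and $\ell_i<\ell_j$, then $\ell_j=\ell_i+1$ and $r_i\le r_j$. In particular, $d_j\le r_j-1$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the weights are positive. For (b), take a shortest sequence witnessing $i\leadsto j$, and let each agent in it except $j$ take a good she finds large from the next agent. This raises $\ell_i$ by one, lowers $\ell_j$ by one, and changes no other count. By optimality, $w(i,\ell_i+1)\le w(j,\ell_j)$. Hence
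\[
0\le\ell_j-\ell_i-1\le1/r_i-1/r_j<1,
\]
which gives both claims.
\end{proof}

The next lemma says that the delays offset any advantage one agent sees in another's reserved goods.

\begin{lemma}
\label{lem:delay}
Suppose that $A_j$ contains exactly $q$ goods large for $i$, and let $D=d_i+(r_i-1)(q-\ell_i)$. If $D>0$, then $\ell_j\le\ell_i+1$ and $D\le d_j$.
\end{lemma}

\begin{proof}
If $d_i=0$, then $\ell_i<q\le\ell_j$, so $i\leadsto j$. Lemma~\ref{lem:matching}(b) gives $q=\ell_j=\ell_i+1$, and so $D=r_i-1\le d_j$.

If $d_i>0$, then $d_i=r_h-1$ for some $h\leadsto i$ with $\ell_h<\ell_i$. Since $D>0$ and $d_i\le r_i-1$, we have $q\ge\ell_i$. Thus $\ell_h<\ell_i\le q\le\ell_j$. In particular $q\ge1$, so $h\leadsto i\leadsto j$. Lemma~\ref{lem:matching}(b), applied to $h$ and $j$, gives $\ell_i=q=\ell_j$, and so $D=r_h-1\le d_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:efx}}
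The method computes one matching and one reachability relation, and it sorts the first $m$ turns of all agents. This takes polynomial time.

To verify EFX, fix agents $i\ne j$ with $k_j\ge1$. A selected turn is never later than an unselected one, so
\begin{equation}
\label{eq:turns}
k_j\le T_j(k_j)\le T_h(k_h+1)\qquad\text{for every agent }h.
\end{equation}
In particular,
\begin{equation}
\label{eq:short}
k_h<\ell_h\quad\Longrightarrow\quad k_j\le k_h+1\le\ell_h.
\end{equation}

\paragraph{Case 1: $k_j\le\ell_i+1$.}
By~\eqref{eq:short} with $h=i$, we have $\min\{k_i,\ell_i\}\ge k_j-1$. So $i$ holds at least $k_j-1$ large goods, and she does not envy any $k_j-1$ goods of $X_j$.

\paragraph{Case 2: $k_j\ge\ell_i+2$.}
By Lemma~\ref{lem:matching}, every good large for $i$ lies in some $A_h$ with $\ell_h\le\ell_i+1<k_j$. By~\eqref{eq:short}, such an agent $h$ keeps all of $A_h$. Hence every good large for $i$ stays where the matching put it. With $q$ and $D$ as in Lemma~\ref{lem:delay}, this means
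\[
u_i(X_j)-u_i(X_i)=k_j-k_i+(r_i-1)(q-\ell_i)=(k_j+D)-(k_i+d_i).
\]
We have $k_j+D\le T_j(k_j)$. This is clear if $D\le0$, and otherwise Lemma~\ref{lem:delay} gives $\ell_j<k_j$ and $D\le d_j$. By~\eqref{eq:turns},
\[
k_j+D\le T_j(k_j)\le T_i(k_i+1)\le k_i+1+d_i.
\]
Therefore $u_i(X_j)-u_i(X_i)\le1$. Every good is worth at least $1$ to $i$, so removing any good from $X_j$ eliminates her envy. \qed

\section{Discussions and Future Work}
The proof of Theorem~\ref{thm:po} shows where integer ratios matter. Lemma~\ref{lem:buyer} holds for all ratios, and integrality is used only to pay the price $p$ with exactly $p$ goods. A fractional price may require $\lceil p\rceil$ small goods, which can be worth more to the buyer than the large good she receives.

\citet{BMP25} also allow $b_i=0$ in the EFX theorem. Our method covers this case if such an agent is given the ratio $m+1$. Under that ratio she strictly prefers any set with more large goods, so EFX for the values $(m+1,1)$ implies EFX for $(a_i,0)$.

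The output of Match\&Delay need not be Pareto-optimal. Take two agents with ratios $6$ and $3$, two goods large for both, and six goods small for both. Each agent receives one large and three small goods, which leaves a Type~II exchange. It would be interesting to know whether the combined guarantee of \citet{DI26} can also be obtained from a single matching or flow computation.

\end{document}
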